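\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\text{\rm d}t}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{{\rm Var\,}}

\numberwithin{equation}{section}

\begin{document}

\title[Endpoint continuity by comparison]{Endpoint continuity of the uncentered maximal operator \\ by comparison of variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carneiro, Madrid and Pierce that $f \mapsto \big(\wM f\big)'$ is continuous from $W^{1,1}(\R)$ to $L^1(\R)$, where $\wM$ is the uncentered Hardy-Littlewood maximal operator. It rests on the observation that $\wM f$ has the least total variation among all functions lying between $|f|$ and $\wM f$. The same argument yields the $BV$-continuity theorem of Gonz\'alez-Riquelme and Kosz.
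\end{abstract}

\maketitle

\section{Introduction}

This note revisits the continuity of the one-dimensional uncentered Hardy-Littlewood maximal operator on $W^{1,1}$. The theorems below are known. Our contribution is a proof in which the main difficulty is settled by comparison with one explicit function. We first recall the problem and the existing arguments.

\subsection{Background} The uncentered maximal function of $f \in L^1_{loc}(\R)$ is
\begin{equation}\label{def_M}
\wM f(x) = \sup_{a<x<b} \ \frac{1}{b-a} \int_a^b |f(t)|\,\dt.
\end{equation}
For $1<p<\infty$, this operator and its centered counterpart are bounded on $W^{1,p}$ in every dimension, by the work of Kinnunen \cite{Ki}. Sublinearity is lost upon differentiation, so continuity requires a separate argument, which was found by Luiro \cite{Lu}.

\smallskip

At the endpoint $p=1$ the maximal function of a nonzero function is not integrable, and one studies its derivative alone. Tanaka \cite{Ta} showed that if $f \in W^{1,1}(\R)$, then $\wM f$ has an integrable weak derivative. Aldaz and P\'erez L\'azaro \cite[Theorem 2.5]{AP} then proved that, for any $f:\R\to\R$ of bounded variation, $\wM f$ is absolutely continuous and
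\begin{equation}\label{AP_bound}
\var\big(\wM f\big) \leq \var(f).
\end{equation}
Here $\var(f)$ is the supremum of $\sum_i |f(x_i) - f(x_{i-1})|$ over all finite increasing sequences $\{x_i\}$. It equals $\|f'\|_{L^1(\R)}$ when $f$ is absolutely continuous.

\subsection{$W^{1,1}(\R)$-continuity} The following is the main result of Carneiro, Madrid and Pierce \cite{CMP}.

\begin{theorem}\label{Thm1}
If $f_j \to f$ in $W^{1,1}(\R)$, then $\big(\wM f_j\big)' \to \big(\wM f\big)'$ in $L^1(\R)$.
\end{theorem}

It is not hard to see that the derivatives converge almost everywhere on the set where $\wM f > |f|$. The difficulty is to exclude small oscillations of $\wM f_j$ that carry a definite amount of variation. In \cite{CMP} this is done by passing to the one-sided maximal operators, splitting the line into four sets that depend on $j$, and analyzing a dichotomy along subsequences. The sunrise strategy of Carneiro, Gonz\'alez-Riquelme and Madrid \cite{CGM} gives a second proof, which also uses lateral operators and a dichotomy. Gonz\'alez-Riquelme and Kosz \cite{GK} work with $\wM$ itself and show that $\var(\wM f_j) \to \var(\wM f)$, by means of a uniform estimate at infinity and a construction with several nested partitions. Continuity results for centered operators can be found in \cite{GR1, GR2} and, in higher dimensions, in the recent preprint \cite{Lo}.

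\smallskip

Our proof is closest to that of \cite{GK}. It shares the outline of that paper and of the discrete result \cite[Theorem 2]{CMP}, namely control of the total variations together with pointwise convergence of the derivatives. What is new is the way the variations are controlled. We observe that
\begin{equation}\label{principle}
|f| \leq g \leq \wM f \quad \Longrightarrow \quad \var\big(\wM f\big) \leq \var(g),
\end{equation}
and we apply this to $f_j$ with the competitor
$$g_j = \max\big\{|f_j|,\ \wM f - \|f_j - f\|_{\infty}\big\}.$$
The function $g_j$ does not involve $\wM f_j$, and its variation can be estimated at sight. We therefore need no one-sided operators, no dichotomy, no tail estimates for the derivatives and no partitions adapted to the sequence. Nor do we need the continuity of $f \mapsto |f|$, or of the maximum of two functions, at the derivative level.

\smallskip

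The proof of \eqref{principle} is the familiar argument on local maxima behind \eqref{AP_bound} (see \cite{AP}, \cite{BCHP} and the proof of \cite[Proposition 8]{GK}), which turns out to work for any intermediate function $g$. The use of a one-sided minimality property to obtain convergence of total variations has a precedent in the work of De Philippis and Laux \cite{DL} on mean curvature flow.

\subsection{$BV(\R)$-continuity} Let $BV(\R)$ be the space of functions $f:\R \to \R$ of bounded variation, with the norm $|f(-\infty)| + \var(f)$. The argument of \cite{GK} proves the following stronger statement, which answered \cite[Question B]{CMP}.

\begin{theorem}\label{Thm2}
If $f_j \to f$ in $BV(\R)$, then $\wM f_j \to \wM f$ in $BV(\R)$.
\end{theorem}

Our method reaches this as well. Section \ref{Sec_W11} contains the whole proof of Theorem \ref{Thm1} and uses only textbook real analysis. Section \ref{Sec_BV}, which is not needed for Theorem \ref{Thm1}, adapts it to Theorem \ref{Thm2}.

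\section{$W^{1,1}$-continuity: proof of Theorem \ref{Thm1}}\label{Sec_W11}

As in \cite{CMP}, functions are real-valued and each $f \in W^{1,1}(\R)$ is taken to be absolutely continuous. Thus $f$ vanishes at $\pm\infty$ and $\|f\|_\infty \leq \|f'\|_1$, where $\|\cdot\|_p$ is the norm of $L^p(\R)$. The average of $|f|$ between $x$ and $y$ is
$$Af(x,y) = \int_0^1 \big|f\big(x + t(y-x)\big)\big|\,\dt.$$
This is a continuous function on $\R^2$, with $Af(x,x) = |f(x)|$ and $|x-y|\,Af(x,y) \leq \|f\|_1$. By continuity, we may admit in \eqref{def_M} all compact intervals containing $x$, including $\{x\}$. Splitting such an interval at $x$ and keeping the part with the larger average, we find that
\begin{equation}\label{max_formula}
\wM f(x) = \max_{y \in \R} Af(x,y).
\end{equation}
We call a maximizer $y$ a \emph{good endpoint} for $f$ at $x$. From \eqref{max_formula} we get
\begin{equation}\label{basic}
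|f| \leq \wM f \qquad \text{and} \qquad \big|\wM f - \wM h\big| \leq \|f - h\|_\infty
\end{equation}
everywhere, for $f,h \in W^{1,1}(\R)$. Also, $\wM f$ vanishes at $\pm \infty$, since $\wM f(x) \leq \sup_{|t-x|\leq R} |f(t)| + \|f\|_1/R$ for every $R>0$.

\subsection{Preliminaries I - The least variation property}

\begin{lemma}[Least variation]\label{Lem_least}
Let $f \in W^{1,1}(\R)$ and $u = \wM f$. If $g:\R \to \R$ satisfies $|f| \leq g \leq u$ everywhere, then $\var(u) \leq \var(g)$.
\end{lemma}

\begin{proof}
Extend $u$ and $g$ to $\pm\infty$ by their limits, which does not affect their variations. Take points $-\infty = x_0 < x_1 < \dots < x_N = \infty$ with $S := \sum_{i} |u(x_i) - u(x_{i-1})| > 0$. We must show that $S \leq \var(g)$. If $u(x_i)$ lies weakly between $u(x_{i-1})$ and $u(x_{i+1})$, then deleting $x_i$ leaves $S$ unchanged. Since $u$ is smallest at $\pm \infty$, we may therefore assume that $N$ is even and
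$$u(x_0) < u(x_1) > u(x_2) < \dots < u(x_{N-1}) > u(x_N).$$

For odd $i$, let $I_i$ be the compact interval between $x_i$ and a good endpoint for $f$ at $x_i$. The average of $|f|$ over $I_i$ is $u(x_i)$. This has two consequences. First, $u \geq u(x_i)$ on $I_i$, which forces $I_i \subset (x_{i-1}, x_{i+1})$. Second, there is $z_i \in I_i$ with $u(x_i) \leq |f(z_i)| \leq g(z_i)$. Using $g \leq u$ at the points of even index, we conclude that
\[
S = \sum_{i \text{ odd}} \big(2u(x_i) - u(x_{i-1}) - u(x_{i+1})\big) \leq \sum_{i \text{ odd}} \big(2g(z_i) - g(x_{i-1}) - g(x_{i+1})\big) \leq \var(g). \qedhere
\]
\end{proof}

\noindent{\bf Remark.} The statement of Theorem \ref{Thm1} presupposes the fact, due to \cite{Ta, AP}, that $u = \wM f$ is absolutely continuous with $u' \in L^1(\R)$. For completeness, here is a proof. Lemma \ref{Lem_least} with $g = |f|$ shows that $w = u - |f|$ has bounded variation, so $w'$ exists a.e. and is integrable. Given $\eps>0$, choose $\delta>0$ such that $|f(s) - f(t)| \leq \eps$ whenever $|s-t| \leq \delta$. The function $v(x) = \sup_{|r| \geq \delta} Af(x,x+r)$ is a supremum of $(\|f\|_\infty/\delta)$-Lipschitz functions, hence Lipschitz. By the choice of $\delta$,
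$$w_\eps := (w - \eps)^+ = (v - |f| - \eps)^+.$$
So $w_\eps$ is absolutely continuous, and $|w_\eps'| \leq |w'|$ a.e. Thus $|w_\eps(b) - w_\eps(a)| \leq \int_a^b |w'|$ for $a<b$. Letting $\eps \to 0$ shows that $w$, and hence $u$, is absolutely continuous.

\subsection{Preliminaries II - The derivative} The next lemma is a first derivative test in the spirit of Luiro \cite{Lu}. Both parts are well known; see \cite[\S 2.3]{CGM} and \cite[Lemma 10]{GK}.

\begin{lemma}[Derivative of the maximal function]\label{Lem_der}
Let $f \in W^{1,1}(\R)$, and suppose that $f$ and $u = \wM f$ are differentiable at $x$.
\begin{enumerate}
\item[(i)] If $u(x) = |f(x)|$, then $f'(x) = u'(x) = 0$.
\item[(ii)] If $u(x) > |f(x)|$, then the good endpoint $y$ for $f$ at $x$ is unique, $y \neq x$, and
\begin{equation}\label{der_formula}
u'(x) = \frac{u(x) - |f(x)|}{y-x}.
\end{equation}
\end{enumerate}
\end{lemma}

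\begin{proof}
(i) If $f'(x) \neq 0$, then $|f| > |f(x)|$ on a short open interval with endpoint $x$, which gives $u(x) > |f(x)|$. Hence $f'(x) = 0$, and so $|f|'(x) = 0$. Since $u - |f|$ has a minimum at $x$, also $u'(x) = 0$.

\smallskip

(ii) Let $y$ be any good endpoint. Then $y \neq x$, because $Af(x,x) < u(x)$. The function
$$s \mapsto u(s) - \frac{1}{y-s}\int_s^y |f(t)|\,\dt \qquad (s \neq y)$$
is nonnegative and vanishes at $s = x$. Its derivative there is therefore zero, which is \eqref{der_formula}. The numerator in \eqref{der_formula} is nonzero, so this identity determines $y$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}} Write $u = \wM f$, $u_j = \wM f_j$ and $\eps_j = \|f_j - f\|_\infty$. Then $\eps_j \to 0$, and $|u_j - u| \leq \eps_j$ by \eqref{basic}. Let $D = \{u > |f|\}$. By Lemma \ref{Lem_der}(i),
\begin{equation}\label{flat}
f' = u' = 0 \quad \text{a.e. outside } D.
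\end{equation}

\subsubsection*{Step 1: Comparison} Let
$$g_j = \max\{|f_j|,\, u - \eps_j\} \qquad \text{and} \qquad E_j = \{u \leq |f| + 2\eps_j\}.$$
Since $|g_j(s) - g_j(t)| \leq |f_j(s) - f_j(t)| + |u(s) - u(t)|$, the function $g_j$ is absolutely continuous and $|g_j'| \leq |f_j'| + |u'|$ a.e. On the open set $\R \setminus E_j$ we have $g_j = u - \eps_j$. As $|f_j| \leq g_j \leq u_j$, Lemma \ref{Lem_least} gives
$$\|u_j'\|_1 \leq \|g_j'\|_1 \leq \|u'\|_1 + \int_{E_j} |f_j'| \leq \|u'\|_1 + \|f_j' - f'\|_1 + \int_{E_j} |f'|.$$
Each point of $D$ lies in only finitely many $E_j$. By \eqref{flat} and dominated convergence, the last integral tends to zero. Hence
\begin{equation}\label{limsup}
\limsup_{j \to \infty} \|u_j'\|_1 \leq \|u'\|_1.
\end{equation}

\subsubsection*{Step 2: Pointwise convergence} This step is standard; compare \cite[Lemma 15]{CMP} and \cite[Lemma 11]{GK}. Fix $x \in D$ at which $f$, $u$ and all the $f_j$, $u_j$ are differentiable. Let $y$ and $y_j$ be good endpoints at $x$ for $f$ and $f_j$, respectively. The functions $Af_j(x,\cdot)$ and $Af(x,\cdot)$ extend continuously, by zero, to the compact interval $[-\infty,\infty]$, and they differ by at most $\eps_j$. Every accumulation point of $\{y_j\}$ therefore maximizes $Af(x,\cdot)$. By Lemma \ref{Lem_der}(ii) the only maximizer is $y$, so $y_j \to y$. For large $j$ we have $u_j(x) > |f_j(x)|$, and \eqref{der_formula} yields
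$$u_j'(x) = \frac{u_j(x) - |f_j(x)|}{y_j - x} \ \longrightarrow \ \frac{u(x) - |f(x)|}{y - x} = u'(x).$$
In view of \eqref{flat}, we have shown that $u_j' \to u'$ a.e. on the set $\{u' \neq 0\}$.

\subsubsection*{Step 3: Conclusion} We finish as in the Brezis-Lieb lemma \cite{BL}. By the triangle inequality,
$$0 \leq |u_j' - u'| - |u_j'| + |u'| \leq 2|u'|.$$
The middle expression vanishes where $u' = 0$, and by Step 2 it tends to zero a.e. elsewhere. Dominated convergence gives
$$\|u_j' - u'\|_1 = \|u_j'\|_1 - \|u'\|_1 + o(1),$$
and \eqref{limsup} shows that $\|u_j' - u'\|_1 \to 0$. \qed

\section{$BV$-continuity: proof of Theorem \ref{Thm2}}\label{Sec_BV}

\subsection{Preliminaries} Replacing each function by its right limit does not change its maximal function and does not increase $\|f_j - f\|_{BV(\R)}$. We thus assume that $f$ and the $f_j$ are right-continuous, and keep the notation of Section \ref{Sec_W11}. Then \eqref{max_formula} holds with a supremum, \eqref{basic} holds as stated, and $\eps_j \to 0$. By the theorem of Aldaz and P\'erez L\'azaro quoted at \eqref{AP_bound}, $u$ and $u_j$ are absolutely continuous with integrable derivatives. Since $u_j \to u$ uniformly, it again suffices to prove that $\|u_j' - u'\|_1 \to 0$.

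\smallskip

Let $c = \max\{|f(-\infty)|, |f(\infty)|\}$. As $y \to \pm\infty$ we have $Af(x,y) \to |f(\pm\infty)|$, so $u \geq c$. Moreover $u(\pm\infty) = c$, because for each $\eta>0$ we have $|f| \leq c + \eta + \varphi$ with $\varphi$ bounded and compactly supported. Thus $u$ is still smallest at $\pm\infty$.

\smallskip

Lemma \ref{Lem_least} now extends to right-continuous $f \in BV(\R)$. In its proof we may assume that $\var(g)<\infty$, so that the limits $g(\pm\infty) \leq u(\pm\infty)$ exist. We choose $I_i \ni x_i$ so that the average of $|f|$ over $I_i$ exceeds $u(x_{i-1})$, $u(x_{i+1})$ and $u(x_i) - \eta$. Then $I_i \subset (x_{i-1},x_{i+1})$ and $g(z_i) > u(x_i) - \eta$ for some $z_i \in I_i$. Hence $S \leq \var(g) + N\eta$, and we let $\eta \to 0$.

\subsection{Proof of Theorem \ref{Thm2}} We use the same competitor, written as
$$g_j = u - \eps_j + \max\big\{(f_j - u + \eps_j)^+,\ (-f_j - u + \eps_j)^+\big\}.$$
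For either choice of sign, $h_j = \pm f_j - u + \eps_j$ converges in $BV(\R)$ to $h = \pm f - u \leq 0$. The identity $|a-b| = |a^+ - b^+| + |a^- - b^-|$ gives $\var(h_j^+) = \var(h_j) - \var(h_j^-)$. The variation is lower semicontinuous under pointwise convergence, so
$$\limsup_{j \to \infty} \var(h_j^+) \leq \var(h) - \var(h^-) = 0.$$
The variation of a maximum is at most the sum of the variations. Thus $\var(u_j) \leq \var(g_j) \leq \var(u) + o(1)$, which is \eqref{limsup}.

\smallskip

Next, fix $x$ at which $f$, $u$ and all the $f_j$, $u_j$ are differentiable, and suppose that $u'(x) \neq 0$. Then $u(x) > c$, since $x$ is not a minimum of $u$, and $u(x) > |f(x)|$ by the proof of Lemma \ref{Lem_der}(i). The functions $Af(x,\cdot)$ and $Af_j(x,\cdot)$ extend continuously to $[-\infty,\infty]$, and the two inequalities show that any maximizer $y$ of $Af(x,\cdot)$ is finite and different from $x$. For such $y$ the proof of \eqref{der_formula} needs continuity of $f$ only at $x$, so \eqref{der_formula} holds and $y$ is unique. As in Step 2, maximizers $y_j$ of $Af_j(x,\cdot)$ converge to $y$, and hence $u_j'(x) \to u'(x)$. Step 3 now applies without change. \qed

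\end{document}
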